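\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\PCE}{\mathcal P}
\newcommand{\CE}{\mathcal C}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\nil}{\varnothing}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title{Direct Devices for Perfect Correlated Equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Perfect correlated equilibrium requires mediated play to survive small independent mistakes. Dhillon and Mertens showed in 1996 that action recommendations do not suffice for this concept. I determine what does suffice, for any number of players. Every equilibrium outcome is generated by a direct device whose messages announce an action and a polynomial tremble, drawn from a countable list that does not depend on payoffs. The outcomes are characterized by linear obedience constraints on records consisting of an action and finitely many orders of magnitude. In each game, they form a union of relatively open faces of the correlated equilibrium polytope, their closure is a face, and finitely many records are enough. No finite message set serves all games with given action sets. In $7\times7\times5$ games, the number of messages needed is unbounded, even for approximating an outcome.
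\end{abstract}

\section{Introduction}\label{sec:intro}

Perfect correlated equilibrium \citep{DM96} joins two basic ideas of noncooperative theory. Players may condition on private messages from a correlation device \citep{Aumann74}, and their behavior must stay optimal when opponents make small independent mistakes \citep{Selten75}. It is the result of applying Selten's refinement, without modification, to mediated play.

To find the outcomes that this concept allows, one has to range over all devices. For correlated equilibrium, the revelation principle removes that search. Messages can be taken to be recommended actions, and the outcomes are the solutions of linear obedience inequalities \citep{Aumann87}. \citet{DM96} showed that this principle fails under perfection. They supplied a substitute for two-player games, and for a weaker approximate notion with any number of players. For the exact notion with three or more players, the problem has to my knowledge remained open. Is there a canonical device? Can the number of messages be bounded in terms of the action sets? What is the shape of the set of outcomes? This paper answers these three questions.

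The approach comes from \citet{GV26}, who face a similar failure for interim correlated rationalizability. There, a type cannot be replaced by its set of rationalizable actions, because that set omits the eliminations that support it. They replace the type by a richer record: the dates at which eliminations occur, together with finitely many tags. They push the prior forward to these records and show that obedience has to be checked only at the recorded transitions. A recommended action has the same defect, since it omits the mistakes that make it optimal. I therefore let mistakes vanish along a curve indexed by $\eps$ and read powers of $\eps$ as dates. The record of a message lists its action, the date at which each mistake first appears, and the date at which each deviation becomes strictly unprofitable.

The main result, Theorem~\ref{thm:direct}, is an exact direct representation. An outcome is a perfect correlated equilibrium outcome if and only if it is the marginal of an array on records that satisfies linear obedience constraints. These hold with equality before the recorded date of a deviation, hold strictly at that date, and are not imposed afterwards. Each such array yields a device in which a message announces both an action and a polynomial tremble with rational coefficients. The behavior attached to a message is thus fixed before payoffs are known, and only the probabilities of the messages remain to be chosen.

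Two obstacles arise that are absent for rationalizability. Trembles of different players multiply, so they cannot be averaged over the messages that share a record. And a tremble is an infinite power series, which cannot be cut off without destroying exact indifferences. I deal with both by averaging and truncating the \emph{joint moments} of the trembles. The truncated moments are then reproduced by correlating finitely many tags, which are the vertices of one large simplex of polynomials for each record.

The representation determines the shape of the solution set. In every game, the set of outcomes is a union of relatively open faces of the correlated equilibrium polytope, and its closure is a single face (Theorem~\ref{thm:faces}). It follows that each game needs only finitely many records.

Their number cannot be bounded in terms of the action sets. With two players, one positive date is enough. With three players and fixed action sets, there are games in which a pure profile is a perfect correlated equilibrium outcome, but is played with positive probability only under devices with arbitrarily many messages (Theorem~\ref{thm:lower}). A finite canonical message set therefore exists for two players and does not exist for three.

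Section~\ref{sec:lit} reviews earlier work. Section~\ref{sec:model} sets out the model and illustrates the two obstacles. Sections~\ref{sec:direct}, \ref{sec:faces} and~\ref{sec:lower} prove the three theorems in turn. Two routine proofs are in the appendix.

\section{Related Literature}\label{sec:lit}

The paper draws on work about refinements of correlated equilibrium, revelation principles under sequential rationality, and descriptions of information and mistakes by finite records.

The closest work is \citet{DM96}. Their approximately perfect correlated equilibria allow the device to change as mistakes vanish. Here the device is held fixed, as in their exact notion. The two-player conclusion in Corollary~\ref{cor:two} is included for comparison and is not claimed as new. Other contributions keep action recommendations and change the perturbations. \citet{Myerson86} lets mistakes be correlated, \citet{LQS22} obtain a revelation principle by working with message-dependent trembles, and \citet{HKM25} let the mediator err. I keep Selten's perturbations, under which a player's mistakes depend on her own message alone, and ask how rich messages must be.

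For sequential equilibrium in games with communication, \citet{GM07} and \citet{SW21} show that the validity of the revelation principle depends on the environment and on whether the mediator may tremble. The device in this paper never trembles.

Dated records, pushing the prior forward, finite tags, and the restriction of obedience to transitions are ideas of \citet{GV26}. I use their method but none of their theorems. Their tags name convex cells of best-response regions, whereas mine name vertices of a simplex of trembles. Semialgebraic and power-series descriptions of perfection are standard \citep{BZ94,GK02}. Multiplying constraints by variables and treating the products as new unknowns is the linearization of \citet{SA90}. The example in Section~\ref{sec:lower} uses a chain of messages like that of \citet{Rubinstein89}.

\section{Model}\label{sec:model}

This section defines perfect correlated equilibrium and restates it in terms of power series. Two examples then show what a direct representation has to overcome.

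\paragraph{Notation}
For a family of sets $(M_i)_i$, let $M=\prod_iM_i$ and $M_{-i}=\prod_{j\ne i}M_j$. All power series in $\eps$ are real and converge near $0$. The coefficient of $\eps^h$ in $f$ is $[\eps^h]f$. The \emph{date} $\ord f$ is the least $h$ with $[\eps^h]f\ne0$, and $\ord 0=\infty$. I write $f\succeq g$ if $f(\eps)\ge g(\eps)$ for all small $\eps>0$. Thus $f\succeq0$ if and only if $f=0$ or its first nonzero coefficient is positive.

\paragraph{Games and devices}
There are $n\ge2$ players. Player $i$ has a finite set $A_i$ of at least two actions and a payoff function $u_i\colon A\to\mathbb R$. Actions are identified with unit vectors, and $u_i$ is extended multilinearly to $\prod_j\mathbb R^{A_j}$.

A \emph{device} consists of finite message sets $M_i$ and a distribution $P\in\Delta(M)$. Messages of probability zero are discarded. A strategy of player $i$ is a map $\sigma_i\colon M_i\to\Delta(A_i)$. The \emph{outcome} of a device and a strategy profile is the induced distribution on $A$.

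\begin{definition}[Perfect correlated equilibrium]
A profile $\sigma$ is a \emph{perfect equilibrium} of a device if there are completely mixed profiles $\sigma^k\to\sigma$ such that, for all $k$, $i$ and $m_i$, the mixed action $\sigma_i(m_i)$ is a best reply to $\sigma^k_{-i}$ conditional on $m_i$. The set of outcomes of perfect equilibria of all devices is denoted by $\PCE$.
\end{definition}

\paragraph{Schemes}
A \emph{tremble} around an action $a_i$ is a family $p=(p^b)_{b\in A_i\setminus\{a_i\}}$ of nonzero power series with $p^b(0)=0$ and $p^b\succeq0$. For small $\eps>0$, it defines the completely mixed action $a_i+\sum_bp^b(\eps)(b-a_i)$. I add a symbol $\nil$ and set $p^\nil=1$.

A \emph{scheme} is a device together with an action $a_i(m_i)$ and a tremble $p_i(m_i)$ around it for every message. Its outcome is the distribution of $a(m)=(a_i(m_i))_i$. For $c\in A_i\setminus\{a_i\}$ and $b_j\in(A_j\setminus\{a_j\})\cup\{\nil\}$, put
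$$
U_i^c(a,b_{-i})\coloneqq u_i\bigl(a_i-c,(\xi_j)_{j\ne i}\bigr),
\qquad
\xi_j\coloneqq\begin{cases}a_j&\text{if }b_j=\nil,\\ b_j-a_j&\text{otherwise.}\end{cases}
$$
By multilinearity, the \emph{gain} from playing $a_i(m_i)$ rather than $c$ against the opponents' trembles, weighted by the probability of $m_i$, is the series
\begin{equation}\label{eq:gain}
g_i^c(m_i)\coloneqq\sum_{m_{-i}}P(m)\sum_{b_{-i}}U_i^c\bigl(a(m),b_{-i}\bigr)\prod_{j\ne i}p_j^{b_j}(m_j).
\end{equation}
The scheme is \emph{perfect} if $g_i^c(m_i)\succeq0$ for all $i$, $m_i$ and $c$.

\begin{lemma}[Equilibria and schemes]\label{lem:scheme}
The outcome of every perfect scheme is in $\PCE$. Conversely, the outcome of a perfect equilibrium of a device $(M,P)$ is the outcome of a perfect scheme in which each message of player $i$ is a pair $(m_i,a_i)\in M_i\times A_i$ with action $a_i$. If $n=2$, the trembles can be taken linear in $\eps$.
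\end{lemma}

The proof, in Appendix~\ref{app:scheme}, uses the curve selection lemma. Two operations on schemes are needed later.

\begin{lemma}[Splitting and pooling]\label{lem:pool}
The following operations preserve the outcome and the perfection of a scheme.
\begin{enumerate}[label=(\roman*)]
\item Replacing a message by one of finitely many copies, drawn by an independent lottery, where the copies have the original action and their trembles average to the original tremble.
\item Merging messages of a player that have the same action and the same tremble.
\end{enumerate}
\end{lemma}

\begin{proof}
Neither operation changes the outcome or the gains of other players. In (i), the gain of a copy is a positive multiple of the original gain. In (ii), the gain of the merged message is the sum of the original gains.
\end{proof}

\subsection{Examples}

In both examples there are three players and the target outcome is $(0,0,0)$. Action $0$ pays $0$ to every player. All other actions of players 1 and 2 pay $-1$, so these players use them only by mistake.

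\paragraph{Example 1: Trembles cannot be averaged.}
Players 1 and 2 each have two mistakes, $H$ and $T$. Player 3 has three deviations. Two of them pay $\pm(\mathbf 1_{\{a_1=H\}}-\mathbf 1_{\{a_1=T\}})$. The third pays $2$ if her opponents make different mistakes, $-1$ if they make the same mistake, and $0$ otherwise.

Suppose that each player has a single message. The first two deviations force player 1's mistakes to be equally likely. Equal and different mistakes then have the same probability, and the third deviation is profitable. Now show players 1 and 2 a fair coin. Let each make the mistake shown with probability $\eps$ and the other with probability $\eps^2$. The first two deviations pay $0$ and the third pays $4\eps^3-\eps^2-\eps^4<0$. The outcome is therefore in $\PCE$, but merging the messages that recommend the same action destroys perfection.

\paragraph{Example 2: Trembles cannot be truncated.}
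Players 1 and 2 have one mistake each, made with probabilities $x$ and $y$. Player 3 has two deviations, with expected payoffs $\pm\E[x-y-xy]$. With a single message for each player, perfection requires $(1+x)(1-y)=1$. This is solved by $y=\eps$ and $x=\eps+\eps^2+\cdots$, but by no pair of nonconstant polynomials. Correlation removes the difficulty. Show players 1 and 2 a fair sign $s=\pm1$, and let
$$
x=\eps+(1+2s)\eps^2,\qquad y=(1-s/2)\eps.
$$
Then $\E[x]-\E[y]=\eps^2=\E[xy]$. The covariance created by $s$ cancels the term $\eps^3$ left by truncation. The tags of the next section do this in general.

\section{Direct Representation by Dated Records}\label{sec:direct}

This section defines records and the arrays that take the place of distributions over them. It then constructs the tags and proves the representation.

\begin{definition}[Direct devices]
Let $\mathcal M_i$ be the countable set of pairs $(a_i,p)$, where $a_i\in A_i$ and $p$ is a tremble around $a_i$ consisting of polynomials with rational coefficients. A \emph{direct device} is a finitely supported distribution on $\mathcal M=\prod_i\mathcal M_i$. It is \emph{obedient} if the scheme with the announced actions and trembles is perfect.
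\end{definition}

The set $\mathcal M_i$ depends only on $A_i$. For a direct device, the only unknown in \eqref{eq:gain} is $P$, and it enters linearly.

\begin{definition}[Records]
Let $D\ge1$ be an integer. A \emph{record of depth $D$} for player $i$ is a triple $r_i=(a_i,d_i,s_i)$, where $a_i\in A_i$ and
$$
d_i\colon A_i\setminus\{a_i\}\to\{1,\dots,D\},
\qquad
s_i\colon A_i\setminus\{a_i\}\to\{0,\dots,D\}\cup\{\infty\}.
$$
Its set of \emph{indices} is
$$
W(r_i)\coloneqq\{\nil\}\cup\{(b,e):b\in A_i\setminus\{a_i\},\ e\in\mathbb N,\ d_i(b)\le e\le nD\}.
$$
The degrees of the indices are $|\nil|=0$ and $|(b,e)|=e$. The \emph{leading} indices are $\nil$ and the pairs $(b,d_i(b))$.
\end{definition}

The number $d_i(b)$ will be the date of the mistake $b$, and $s_i(c)$ the date of the gain against $c$. The index $(b,e)$ refers to the coefficient of $\eps^e$ in $p^b$. The degree of a profile of indices is the sum of their degrees, and a profile is leading if all its entries are.

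An \emph{array} of depth $D$ assigns a real number $\tau(r,w)$ to every record profile $r$ and every $w\in\prod_iW(r_i)$. Write $\pi(r)\coloneqq\tau(r,(\nil,\dots,\nil))$. For $w_i\in W(r_i)$, $c\ne a_i$ and $h\ge0$, define the linear form
\begin{equation}\label{eq:G}
G_i^c(r_i,w_i,h)\coloneqq\sum_{r_{-i}}\ \sum_{w_{-i}:\,|w_{-i}|=h}\tau(r,w)\,U_i^c(a,w_{-i}).
\end{equation}
Here $a$ is the action profile in $r$, and $U_i^c$ reads an index $(b,e)$ as the action $b$. Only finitely many of these forms are nonzero.

\begin{definition}[Obedient arrays]
An array is \emph{obedient} if it satisfies the following conditions.
\begin{enumerate}[label=(O\arabic*)]
\item $\pi$ is a probability distribution. If $\pi(r)=0$, then $\tau(r,\cdot)=0$. If $\pi(r)>0$, then $\tau(r,w)>0$ for every leading $w$.
\item $G_i^c(r_i,w_i,h)=0$ for all $i$, $r_i$, $c$, $w_i$ and all $h<s_i(c)$.
\item $G_i^c(r_i,w_i,s_i(c))>0$ whenever $r_i$ has positive probability under $\pi$, $s_i(c)<\infty$, and $w_i$ is leading.
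\end{enumerate}
The outcome of the array is the marginal of $\pi$ on $A$. The set of outcomes of obedient arrays of depth $D$ is denoted by $\PCE_D$.
\end{definition}

Padding an array with zeros shows that $\PCE_D\subseteq\PCE_{D+1}$.

\subsection{Tags}

The entries of an array at nonleading indices may have either sign, and nothing requires them to factor across players. The next lemma will nevertheless turn them into the moments of a probability distribution. For $v\in W(r_i)$, let $\lambda(v)=v$ if $v$ is leading and $\lambda(v)=\nil$ otherwise.

\begin{lemma}[Tags]\label{lem:tags}
Fix a record $r_i$ and write $W=W(r_i)$. For every integer $L\ge|A_i|$, there are rational vectors $q^v\in\mathbb Q^W$, numbers $\kappa_v>0$, and numbers $\varphi_{v,w}$, for $v,w\in W$, such that:
\begin{enumerate}[label=(\roman*)]
\item $q^v_\nil=1$, and $q^v_w>0$ for every leading $w$;
\item $\sum_v\varphi_{v,w}\,q^v_{w'}=\mathbf 1_{\{w=w'\}}$ for all $w,w'\in W$;
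\item $\kappa_v\varphi_{v,w}\to\mathbf 1_{\{w=\lambda(v)\}}$ as $L\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
On the affine space $\{q\in\mathbb R^W:q_\nil=1\}$, consider the linear forms
$$
f_v(q)\coloneqq
\begin{cases}
q_v-q_\nil/L&\text{if $v\ne\nil$ is leading},\\
q_\nil+q_v/L&\text{if $v$ is not leading},\\
q_\nil-\sum_{w\ne\nil}q_w/L&\text{if }v=\nil.
\end{cases}
$$
The inequalities $f_v\ge0$ bound each coordinate $w\ne\nil$ from below, by $1/L$ or by $-L$, and bound the sum of these coordinates from above by $L$. The lower bounds add up to less than $1$. The inequalities therefore define a full-dimensional simplex with rational vertices. Let $q^v$ be the vertex at which $f_v$ is positive. This gives (i).

Put $\kappa_v=f_v(q^v)$ and write $f_v(q)/\kappa_v=\sum_w\varphi_{v,w}q_w$. These functions are the barycentric coordinates of the simplex. Hence $q_{w'}=\sum_v\sum_w\varphi_{v,w}q_w\,q^v_{w'}$ for every $q$ with $q_\nil=1$, and comparing coefficients gives (ii). Finally, $\kappa_v\varphi_{v,w}$ is the coefficient of $q_w$ in $f_v$, which gives (iii).
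\end{proof}

\subsection{The Representation}

\begin{theorem}[Direct Representation]\label{thm:direct}
For every finite game and every $\mu\in\Delta(A)$, the following are equivalent:
\begin{enumerate}
\item $\mu\in\PCE$;
\item $\mu$ is the outcome of an obedient direct device;
\item $\mu\in\PCE_D$ for some $D$.
\end{enumerate}
If $\mu\in\PCE_D$, the direct device can be chosen with at most $n|A_i|^2D^{|A_i|}$ messages for player $i$, and with all mistakes dated at most $D$.
\end{theorem}

\begin{proof}
$(1)\Rightarrow(3)$. By Lemma~\ref{lem:scheme}, $\mu$ is the outcome of a perfect scheme. Give each message $m_i$ the record $r_i(m_i)$ consisting of its action and the dates
$$
d_i(b)=\ord p_i^b(m_i),\qquad s_i(c)=\ord g_i^c(m_i).
$$
Let $D$ bound all the finite dates. Put $p_i(m_i)_\nil=1$ and $p_i(m_i)_{(b,e)}=[\eps^e]p_i^b(m_i)$. Push the moments forward to records and truncate them by \emph{total} degree:
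\begin{equation}\label{eq:push}
\tau(r,w)\coloneqq\mathbf 1_{\{|w|\le nD\}}\sum_{m:\,r(m)=r}P(m)\prod_jp_j(m_j)_{w_j}.
\end{equation}
Then $\pi$ is the distribution of the record profile, so the outcome is $\mu$. A leading profile has degree at most $nD$, and leading coefficients are positive. Hence (O1) holds.

If $|w_i|+h>nD$, every term of \eqref{eq:G} vanishes. If $|w_i|+h\le nD$, no term of \eqref{eq:G} is truncated. Moreover, $[\eps^h]g_i^c(m_i)$ then involves only exponents up to $nD$, all of which appear as indices. Comparing \eqref{eq:gain} and \eqref{eq:G} gives
$$
G_i^c(r_i,w_i,h)=\sum_{m_i:\,r_i(m_i)=r_i}p_i(m_i)_{w_i}\cdot[\eps^h]g_i^c(m_i).
$$
Every gain in this sum has date $s_i(c)$, so (O2) holds. If $w_i$ is leading and $h=s_i(c)<\infty$, then $|w_i|+h\le2D\le nD$ and every term of the sum is positive. Hence (O3) holds.

$(3)\Rightarrow(2)$. Let $\tau$ be an obedient array of depth $D$ with outcome $\mu$. Apply Lemma~\ref{lem:tags} to every record, with a common $L$ to be chosen. The dependence of $q^v$, $\kappa_v$ and $\varphi$ on the record is left implicit. A message of player $i$ is a record $r_i$ together with a tag $v_i\in W(r_i)$. Its action is $a_i$, and its tremble is
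$$
p^b(\eps)=\sum_{e=d_i(b)}^{nD}q^{v_i}_{(b,e)}\,\eps^e.
$$
By Lemma~\ref{lem:tags}(i), this is a tremble with rational coefficients and dates $d_i$. Give the message profile $(r,v)$ the weight
\begin{equation}\label{eq:Q}
Q(r,v)\coloneqq\sum_w\tau(r,w)\prod_j\varphi_{v_j,w_j}.
\end{equation}

If $\pi(r)=0$, then $Q(r,\cdot)=0$. If $\pi(r)>0$, Lemma~\ref{lem:tags}(iii) and (O1) give
$$
Q(r,v)\prod_j\kappa_{v_j}\longrightarrow\tau\bigl(r,(\lambda(v_j))_j\bigr)>0
\qquad\text{as }L\to\infty.
$$
So $Q\ge0$ for large $L$. Lemma~\ref{lem:tags}(ii) with $w'=\nil$ gives $\sum_vQ(r,v)=\pi(r)$. Thus $Q$ is a device with outcome $\mu$.

Applying Lemma~\ref{lem:tags}(ii) to each player $j\ne i$ yields, for every $w'_{-i}$,
$$
\sum_{v_{-i}}Q(r,v)\prod_{j\ne i}q^{v_j}_{w'_j}
=\sum_{w_i}\varphi_{v_i,w_i}\,\tau\bigl(r,(w_i,w'_{-i})\bigr).
$$
Substituting in \eqref{eq:gain}, the gains of the new scheme satisfy
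$$
[\eps^h]g_i^c(r_i,v_i)=\sum_{w_i}\varphi_{v_i,w_i}\,G_i^c(r_i,w_i,h)
\qquad\text{for every }h\ge0.
$$
By (O2), this is zero for $h<s_i(c)$. In particular, the gain is identically zero if $s_i(c)=\infty$. If $s_i(c)<\infty$ and $r_i$ has positive probability, Lemma~\ref{lem:tags}(iii) and (O3) give
$$
\kappa_{v_i}\cdot[\eps^{s_i(c)}]g_i^c(r_i,v_i)\longrightarrow G_i^c\bigl(r_i,\lambda(v_i),s_i(c)\bigr)>0.
$$
There are finitely many such conditions, so the scheme is perfect for large $L$.

Merging messages with equal actions and trembles gives an obedient direct device, by Lemma~\ref{lem:pool}(ii). A merged message is determined by $(a_i,d_i,v_i)$. There are $|A_i|D^{|A_i|-1}$ pairs $(a_i,d_i)$ and at most $nD|A_i|$ tags for each, which gives the stated bound.

$(2)\Rightarrow(1)$. This is the first assertion of Lemma~\ref{lem:scheme}.
\end{proof}

Condition \emph{2} is the revelation principle: the device tells each player what to do and how to err. Condition \emph{3} is the obedience characterization. It contains no products of unknowns and no limits.

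\begin{proposition}[Obedience at a fixed depth]\label{prop:lp}
For rational payoffs and rational $\mu$, whether $\mu\in\PCE_D$ can be decided by linear programming, in time polynomial in the size of the data and the number of entries of an array of depth $D$.
\end{proposition}

The proof is in Appendix~\ref{app:lp}.

\section{Finite Representation for a Given Game}\label{sec:faces}

In an array, the probability $\pi(r)$ can be changed while the other moments are held fixed. This freedom determines the geometry of $\PCE$.

Let $\CE$ be the polytope of correlated equilibria. It consists of the $\mu\in\Delta(A)$ for which all the \emph{slacks}
$$
S_i^{a_i,c}(\mu)\coloneqq\sum_{a_{-i}}\mu(a)\bigl(u_i(a)-u_i(c,a_{-i})\bigr)
$$
are nonnegative. Evaluating gains at $\eps=0$ shows that $\PCE\subseteq\CE$. The set $\PCE$ is nonempty because the game has a perfect equilibrium \citep{Selten75}.

\begin{theorem}[Faces]\label{thm:faces}
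In every finite game, $\PCE$ is convex and is a union of relative interiors of faces of $\CE$. Its closure is a face of $\CE$. Moreover, $\PCE=\PCE_D$ for some $D$.
\end{theorem}

\begin{proof}
Fix $\mu\in\PCE$, and let $F$ be the smallest face of $\CE$ containing it. Every $\nu\in F$ vanishes outside the support of $\mu$ and has zero slack wherever $\mu$ does. I show that the relative interior of $F$ is contained in some $\PCE_D$.

Take a perfect scheme with outcome $\mu$ and an integer $H$ greater than the dates of all its mistakes. Split each message into two equally likely copies. One has tremble $(2p^b-\eps^H)_b$, and the other, called \emph{quiet}, has tremble $(\eps^H)_b$. For each action $a_i$, merge the quiet copies that recommend it. By Lemma~\ref{lem:pool}, the result is a perfect scheme with outcome $\mu$. Let $\tau$ be its array \eqref{eq:push}, of depth $D$.

Let $r_i^*(a_i)$ be the record of the quiet message with action $a_i$. The gain of this message against $c$ has constant term $\frac12S_i^{a_i,c}(\mu)$. Hence the record has $s_i(c)>0$ exactly when $S_i^{a_i,c}(\mu)=0$. Also, $\pi(r^*(a))\ge2^{-n}\mu(a)$.

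Fix $\nu\in F$ and $t\in(0,1]$. Form $\tau'$ from $t\tau$ by adding $(1-t)\nu(a)$ to the entry $(r^*(a),(\nil,\dots,\nil))$ for every $a$ in the support of $\mu$. The support of $\pi$ is unchanged, so (O1) holds. Each form \eqref{eq:G} is multiplied by $t$, and the forms $G_i^c(r_i^*(a_i),\nil,0)$ receive the additional term $(1-t)S_i^{a_i,c}(\nu)$. This term is nonnegative, and it is zero when $s_i(c)>0$. Thus (O2) and (O3) hold, and $t\mu+(1-t)\nu\in\PCE_D$. Every point in the relative interior of $F$ has this form.

So $\PCE$ is a union of relative interiors of faces. There are finitely many faces and the sets $\PCE_D$ increase, so one $D$ serves for all of them. A mixture of obedient arrays of depth $D$ is obedient, so $\PCE$ is convex. Finally, choose one point in each relatively open face contained in $\PCE$, and let $F^*$ be the smallest face containing their average. Then $F^*$ contains each chosen point, and hence all of $\PCE$. The average is in $\PCE$, so $\PCE$ contains the relative interior of $F^*$. The closure of $\PCE$ is therefore $F^*$.
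\end{proof}

In particular, $\PCE$ is described by finitely many weak and strict linear inequalities, combined by conjunction and disjunction. Whether a correlated equilibrium is perfect depends only on its support and on which of its incentive constraints bind.

\begin{corollary}[Two players]\label{cor:two}
If $n=2$, then $\PCE=\PCE_1$, and $2|A_i|^2$ messages for player $i$ suffice in every game.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:scheme}, trembles can be taken linear. Gains then have degree at most one, so \eqref{eq:push} has depth one. Apply Theorem~\ref{thm:direct}.
\end{proof}

\section{Unbounded Message Sets with Three Players}\label{sec:lower}

The depth in Theorem~\ref{thm:faces} depends on payoffs. This section shows that it must, and that no other choice of messages would avoid the dependence.

\begin{theorem}[No Finite Canonical Message Set]\label{thm:lower}
For every integer $k\ge1$, there is a three-player game with $7\times7\times5$ actions and a pure profile $a^*$ such that:
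\begin{enumerate}[label=(\roman*)]
\item $a^*$ is the outcome of a perfect equilibrium of a device with $8k+3$ messages for player 1;
\item if a perfect equilibrium of a device plays $a^*$ with positive probability, then player 1 has at least $k$ messages.
\end{enumerate}
\end{theorem}

\paragraph{The game.}
Let $\theta=1/(2k)$. Every player has an action $0$, which pays $0$, and $a^*=(0,0,0)$. Every player also has \emph{errors}, which pay $-1$. They are $X,X'$ for player 1, $Y,Y',Y''$ for player 2, and $Z$ for player 3. The same letters denote the indicators that these errors are played.

The remaining actions are \emph{challenges}. There is one for each inequality in the player's row below, and it pays the left side minus the right side:
$$
\begin{array}{llll}
\text{player 1:}&Y'Z\le Y,&Y\le Y',&Y\le Y''Z;\\[2pt]
\text{player 2:}&XZ\le X',&X'\le X;&\\[2pt]
\text{player 3:}&XY''\le(1+\theta)XY',\quad&X'Y'\le(1+\theta)X'Y.\quad&
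\end{array}
$$
Each player has one further challenge, the \emph{guard}. It pays the number of opponents who play a challenge minus the number who play an error.

Action $0$ is a best reply at a message exactly when the player's inequalities hold in conditional expectation and her guard has nonpositive expected payoff. In a scheme, let $x,x',y,y',y'',z$ denote the series attached to the six errors. They are functions of the messages.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
\noindent\textbf{(i).}
Put $\ell=4k+2$, $\omega=\ell+2$ and $\eta=\eps^{\omega+1}$. Player 3 has one message. Player 1 has messages $I_1,\dots,I_\ell$ and $I'_2,\dots,I'_\ell$. Player 2 has messages $J_1,\dots,J_\ell$ and $J'_2,\dots,J'_\ell$. The device draws a uniformly random edge of the path
$$
J_1-I_1-J'_2-I'_2-J_2-I_2-J'_3-I'_3-J_3-\cdots-J'_\ell-I'_\ell-J_\ell-I_\ell.
$$
All messages recommend $0$. The trembles are
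$$
\begin{aligned}
I_t&:\ (x,x')=(\eps^t,\eta),&\qquad J_t&:\ (y,y')=(\eps^{\omega-t},\eta),\\
I'_t&:\ (x,x')=(\eta,\eps^t),&\qquad J'_t&:\ (y,y')=(\eta,\eps^{\omega-t}),
\end{aligned}
$$
with two exceptions: $x'=\eps^2$ at $I_1$, and $y'=\eps^{\omega-\ell}$ at $J_\ell$. Let $z=\eps$ and $y''=y/\eps$, and let each challenge have probability $\eps\eta$.

Every player errs with probability at least $\eta$, so the guards are unprofitable for small $\eps$. Player 1's third inequality holds with equality. Her other two require $\eps\sum y'\preceq\sum y\preceq\sum y'$, where the sums run over the neighbors of her message. Player 2's inequalities require $\eps\sum x\preceq\sum x'\preceq\sum x$. These sums are
$$
\begin{array}{l|ll}
&\sum y&\sum y'\\ \hline
I_t,\ t<\ell&\eps^{\omega-t}+\eta&\eps^{\omega-t-1}+\eta\\
I_\ell&\eps^{\omega-\ell}&\eps^{\omega-\ell}\\
I'_t,\ t<\ell&\eps^{\omega-t}+\eta&\eps^{\omega-t}+\eta\\
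I'_\ell&\eps^{\omega-\ell}+\eta&2\eps^{\omega-\ell}
\end{array}
\qquad
\begin{array}{l|ll}
&\sum x&\sum x'\\ \hline
J_1&\eps&\eps^2\\
J_t,\ t>1&\eps^t+\eta&\eps^t+\eta\\
J'_2&\eps+\eta&2\eps^2\\
J'_t,\ t>2&\eps^{t-1}+\eta&\eps^t+\eta
\end{array}
$$
and every row satisfies the requirement.

For player 3, sum over all edges. Up to terms of higher degree,
$$
\begin{aligned}
\textstyle\sum xy''&=\ell\,\eps^{\omega-1},&\qquad\textstyle\sum xy'&=(\ell-1)\eps^{\omega-1},\\
\textstyle\sum x'y'&=(\ell+1)\eps^{\omega},&\textstyle\sum x'y&=(\ell-1)\eps^{\omega}.
\end{aligned}
$$
The two extra terms in $\sum x'y'$ come from the edges $(I_1,J'_2)$ and $(I'_\ell,J_\ell)$. Since $(1+\theta)(\ell-1)>\ell+1$, both of her inequalities hold. The scheme is perfect, and player 1 has $2\ell-1=8k+3$ messages.

\medskip\noindent\textbf{(ii).}
Pass to the perfect scheme of Lemma~\ref{lem:scheme}. It has at most $|M_1|$ messages that recommend $0$ to player 1. Errors are strictly dominated, so they are never recommended. At $\eps=0$, the guard then implies that a player who is told to play $0$ is sure that her opponents are told the same. Conditioning on $a(m)=a^*$ therefore leaves a perfect scheme in which all messages recommend $0$. I show that $\ord x$ takes at least $k$ values in this scheme.

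A player's inequalities hold message by message. They can thus be multiplied by any of her own trembles and summed over any set of her messages. Let
$$
\alpha=\E[xy],\qquad\beta=\E[xy'z],\qquad\gamma=\E[x'y'],\qquad\delta=\E[x'y].
$$
Multiply player 1's first two inequalities by $x$ and $x'$, respectively, and player 2's by $y'$ and $y$, respectively. Summing gives
\begin{equation}\label{eq:four}
\beta\preceq\alpha,\qquad\delta\preceq\gamma,\qquad\beta\preceq\gamma,\qquad\delta\preceq\alpha.
\end{equation}
Multiply player 1's third inequality by $x$, and player 3's two inequalities by $z$ and by $1$, respectively. This gives
\begin{equation}\label{eq:reverse}
\alpha\preceq\E[xy''z]\preceq(1+\theta)\beta,\qquad\gamma\preceq(1+\theta)\delta.
\end{equation}
Hence $\alpha,\beta,\gamma,\delta$ have a common date $\omega$. Each is a sum, over message profiles, of series with positive first coefficient. So every summand has date at least $\omega$, and the coefficient of $\eps^\omega$ is a sum of positive contributions from the summands of date exactly $\omega$.

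Distribute these contributions over the integers as follows.
\begin{itemize}
\item For $\alpha$, place each one at $\ord x=\omega-\ord y$. Call the measure $\hat\alpha$.
\item For $\gamma$, place each one at $\ord x'=\omega-\ord y'$. Call the measure $\hat\gamma$.
\item For $\delta$, place each one at $\ord x'=\omega-\ord y$. Call the measure $\hat\delta$.
\item For $\beta$, place each one at $\ord x$ to obtain $\hat\beta$, and at $\omega-\ord y'$ to obtain $\tilde\beta$.
\end{itemize}
For a contribution to $\beta$, we have $\omega-\ord y'=\ord x+\ord z>\ord x$. Therefore
\begin{equation}\label{eq:shift}
\hat\beta[t,\infty)\le\tilde\beta(t,\infty)\qquad\text{for every }t.
\end{equation}
Repeat the derivation of \eqref{eq:four}, summing only over messages at which the multiplying tremble has a given date. Taking coefficients of $\eps^\omega$ gives the inequalities between measures
$$
\hat\beta\le\hat\alpha,\qquad\hat\delta\le\hat\gamma,\qquad\tilde\beta\le\hat\gamma,\qquad\hat\delta\le\hat\alpha.
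$$
Let $K>0$ be the total mass of $\hat\alpha$. By \eqref{eq:four} and \eqref{eq:reverse}, the nonnegative measures $\hat\alpha-\hat\beta$ and $\hat\gamma-\hat\delta$ each have mass at most $\theta K$. Together with \eqref{eq:shift}, this yields, for every $t$,
$$
\begin{aligned}
\hat\alpha[t,\infty)&\le\hat\beta[t,\infty)+\theta K\le\tilde\beta(t,\infty)+\theta K\le\hat\gamma(t,\infty)+\theta K\\
&\le\hat\delta(t,\infty)+2\theta K\le\hat\alpha(t,\infty)+2\theta K.
\end{aligned}
$$
Thus $\hat\alpha(\{t\})\le2\theta K=K/k$ for every $t$. The measure $\hat\alpha$ has at least $k$ atoms, so $\ord x$ takes at least $k$ values.
\end{proof}

By Theorem~\ref{thm:direct}, the proof also shows that $a^*\notin\PCE_D$ for $D<k$. Part (ii) applies to every outcome at total variation distance less than one from $a^*$, so bounded message sets do not even approximate $\PCE$. The theorem extends to every $n>3$ by adding players who have a strictly dominant action and do not affect the payoffs of the others.

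\section{Conclusion}\label{sec:conclusion}

A recommended action is too coarse a message for perfect correlated equilibrium, because it hides the mistakes that support it. Adding the dates of those mistakes and a finite tag restores a direct representation for any number of players. The representation is exact, its message set does not depend on payoffs, and its obedience constraints are linear. Each game uses only a finite part of it. From three players on, no finite message set serves all games with given action sets. Table~\ref{tab:summary} collects these conclusions.

\begin{table}[htbp]
\centering
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lll}
\hline
Scope & Messages needed & Outcomes\\
\hline
Two players, all payoffs & At most $2|A_i|^2$ & $\PCE_1$\\
Any number of players, one game & Finitely many & $\PCE_D$ for some $D$\\
Three or more players, all payoffs & No finite bound & $\bigcup_D\PCE_D$\\
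\hline
\end{tabular}
\caption{Direct devices for perfect correlated equilibrium.}
\label{tab:summary}
\end{table}

One question is left open. Theorem~\ref{thm:faces} shows that some depth suffices for each game, but it does not compute that depth from the payoffs. With rational data, Proposition~\ref{prop:lp} certifies every member of $\PCE$ in finite time. I do not know whether nonmembership can always be certified as well.

\appendix

\section{Proof of the Lemma on Schemes}\label{app:scheme}

\begin{proof}[Proof of Lemma~\ref{lem:scheme}]
In a perfect scheme, the finitely many gains are all nonnegative for small $\eps>0$. Any sequence of such $\eps$ tending to zero shows that the recommended actions form a perfect equilibrium.

Conversely, let $\sigma$ be a perfect equilibrium, supported by $\sigma^k\to\sigma$. Let $t_k$ be $1/k$ plus the largest value of $|1-\sigma_i^k(a_i\mid m_i)/\sigma_i(a_i\mid m_i)|$ over all $i$, $m_i$ and $a_i$ with $\sigma_i(a_i\mid m_i)>0$. Then $t_k\to0$. After discarding finitely many terms, $t_k<1$ and
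$$
\zeta^k\coloneqq\bigl(\sigma^k-(1-t_k)\sigma\bigr)/t_k
$$
is a completely mixed profile.

Let the device draw $m$, then draw each $a_i$ independently from $\sigma_i(m_i)$, and send $(m_i,a_i)$ to player $i$. Playing the announced action reproduces the outcome. Define
$$
\rho_i^k(m_i,a_i)\coloneqq(1-t_k)a_i+t_k\zeta_i^k(m_i).
$$
This is completely mixed, converges to $a_i$, and averages to $\sigma_i^k(m_i)$. Under $\rho^k$, the message $(m_i,a_i)$ therefore faces the same distribution of opponents' actions as $m_i$ did under $\sigma^k$. Since $a_i$ is in the support of $\sigma_i(m_i)$, it is a best reply.

Let $\Sigma$ be the set of completely mixed profiles of the new device against which all announced actions are best replies. It is semialgebraic, and its closure contains the announced pure profile $\rho^*$. The curve selection lemma \citep[Proposition~8.1.13]{BCR98} states that, for a semialgebraic set $\Sigma$ and a point $\rho^*$ in its closure, there is a real analytic map $\rho$ on $(-1,1)$ with $\rho(0)=\rho^*$ and $\rho(\eps)\in\Sigma$ for $0<\eps<1$. The probabilities that $\rho(\eps)$ assigns to unannounced actions are trembles, and the resulting scheme is perfect.

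If $n=2$, gains are affine in the opponent's strategy. They are nonnegative at any $\rho^k$ and, by continuity, at $\rho^*$. So for any fixed $k$, one can take $\rho(\eps)=(1-\eps)\rho^*+\eps\rho^k$.
\end{proof}

\section{Proof of the Fixed-Depth Test}\label{app:lp}

\begin{proof}[Proof of Proposition~\ref{prop:lp}]
For a set $R$ of record profiles, let $\Pi(R)$ be the polyhedron of arrays that vanish outside $R$, have outcome $\mu$, have nonnegative leading entries, and satisfy (O2) and the weak form of (O3).

Start with all record profiles in $R$. If $\Pi(R)$ is empty, reject. Otherwise, delete every $r\in R$ for which some leading entry $\tau(r,w)$, or some form that (O3) requires to be positive for one of the records $r_i$, vanishes identically on $\Pi(R)$. Repeat until nothing is deleted, and then accept. Each test is a linear program, and every round but the last shrinks $R$.

An obedient array with outcome $\mu$ belongs to $\Pi(R)$ as long as $R$ contains the support of its $\pi$, and then no profile in that support is deleted. So the procedure accepts if $\mu\in\PCE_D$. Conversely, suppose that it accepts. For each strict inequality required of a profile in $R$, choose an element of $\Pi(R)$ that satisfies it. The average of these elements is an obedient array with outcome $\mu$.
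\end{proof}

\end{document}
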